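\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Free}{\mathcal{F}_{n,m}}
\newcommand{\Col}{\mathcal{C}_{n,m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The typical structure of sparse $F$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Person and Schacht proved that almost all Fano-free triple systems are bipartite, and Balogh and Mubayi proved that almost all triple systems with independent neighbourhoods are semi-bipartite. We find the sharp threshold for the number of edges above which each of these statements remains true, and we do the same for quadruple systems with independent neighbourhoods and for Frankl's expanded triangles. These results follow from a general theorem, valid for every $k$-uniform hypergraph $F$ that satisfies three deterministic stability conditions. It determines, up to a constant factor, the number of edges at which a random $F$-free hypergraph acquires the exact partite structure of the extremal one. When $F$ is strictly balanced and the optimal part sizes are asymptotically unique, it also determines the constant.
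\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Fix a $k$-uniform hypergraph ($k$-graph) $F$, and let $\Free$ be the family of $F$-free $k$-graphs on $[n]=\{1,\dots,n\}$ with exactly $m$ edges. Extremal theory describes this family when $m$ takes its largest possible value $\mathrm{ex}(n,F)$. Often a typical $F$-free $k$-graph has the same partite structure as the extremal one. For graphs, this was discovered by Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} when $F$ is a triangle. It was extended to cliques by Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} and to all edge-critical graphs by Pr\"omel and Steger~\cite{PS92}.

These theorems concern dense graphs. Pr\"omel and Steger~\cite{PS96} began the study of the finer question of how large $m$ must be for the structure to appear in almost every member of $\Free$. Osthus, Pr\"omel, and Taraz~\cite{OPT} found the sharp threshold for odd cycles, and Balogh, Morris, Samotij, and Warnke~\cite{BMSW} found it for cliques. Engelberg, Samotij, and Warnke~\cite{ESW} determined its order of magnitude for every edge-critical graph.

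For $k\ge3$, dense results were proved one hypergraph at a time: by Person and Schacht~\cite{PeSc} for the Fano plane, and by Balogh and Mubayi for the generalised triangle~\cite{BM12} and for triple systems with independent neighbourhoods~\cite{BM11}. In the sparse setting, the container method~\cite{BMS,ST} gives an approximate description, which allows $o(m)$ exceptional edges. We know of no published result that locates the threshold at which these edges disappear. Exact results do exist for the related problem of describing the largest $F$-free subhypergraphs of a random hypergraph; see~\cite{ABL,BBHL} for the generalised triangle and the recent work of Hoshen~\cite{Hos} for the Fano plane.

In this paper we answer the hypergraph form of the question of Pr\"omel and Steger for a broad class of $F$.

\subsection{Our result -- four classical problems}

Let $F_{3,2}=\{123,124,125,345\}$ and $F_{4,3}=\{1234,1235,1236,1237,4567\}$. A $3$-graph is $F_{3,2}$-free precisely when the neighbourhood of every pair of vertices is an independent set, and $F_{4,3}$ plays the same role for $4$-graphs. For $t\ge2$, the \emph{expanded triangle} $C_3^{2t}$, introduced by Frankl~\cite{Fr}, consists of the pairwise unions of three disjoint $t$-sets.

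A hypergraph with vertex partition $V_1\cup V_2$ is \emph{bipartite} if every edge meets both parts, \emph{semi-bipartite} if every edge has exactly one vertex in $V_2$, and \emph{odd} if every edge has an odd number of vertices in each part. We use the same words for a hypergraph that admits such a partition.

\begin{thm}\label{thm:examples}
Let $F$, the structure, and $m^*$ be given by a row of the following table.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|l}
F&\text{structure}&m^*\\\hline
\text{Fano plane}&\text{bipartite}&\frac14\left(\frac7{15}\right)^{1/6}n^{7/3}(\log n)^{1/6}\\
F_{3,2}&\text{semi-bipartite}&\frac2{27}\left(\frac{21}2\right)^{1/3}n^{7/3}(\log n)^{1/3}\\
F_{4,3}&\text{odd}&\frac1{48}\,39^{1/4}\,n^{13/4}(\log n)^{1/4}\\
C_3^{2t}&\text{odd}&\frac1{2(2t)!}\left(6t\cdot t!\big/\binom{2t}t\right)^{1/2}n^{3t/2}(\log n)^{1/2}
\end{array}
\]
For every $\eps>0$, a uniformly random $G\in\Free$ satisfies
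\[
\lim_{n\to\infty}\Pr(G\text{ has this structure})=
\begin{cases}
0&\text{if }n\ll m\le(1-\eps)m^*,\\
1&\text{if }(1+\eps)m^*\le m\le\mathrm{ex}(n,F).
\end{cases}
\]
\end{thm}

Summing over $m$ recovers the structural conclusions of~\cite{PeSc} and~\cite{BM11}. For the last two rows we are not aware of an earlier proof even of the dense statement.

\subsection{Our result -- admissible hypergraphs}

We identify hypergraphs with their edge sets. Throughout, $k\ge2$ and $F$ is a $k$-graph with $f$ edges and $v$ vertices, none of them isolated.

We describe extremal constructions in the language of patterns, cf.~\cite{HLZ,Pik}. A \emph{pattern} $P$ is a nonempty family of $k$-multisets of colours from $[r]$. For a colouring $\chi\colon V\to[r]$ and a colour $i$, let
\[
\Pi_\chi=\Big\{e\in\tbinom Vk:\chi(e)\in P\Big\},\qquad
\Pi^i_\chi=\Big\{X\in\tbinom V{k-1}:\chi(X)+i\in P\Big\},
\]
where images are taken as multisets. Thus $\Pi_\chi^i$ is the link that a new vertex of colour $i$ would have. A $k$-graph is \emph{$P$-colourable} if it is contained in some $\Pi_\chi$.

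For a probability vector $y$ on $[r]$, let $\pi(y)$ be the probability that $k$ independent colours with law $y$ form a member of $P$, and put $\pi=\max_y\pi(y)$. The pattern is \emph{minimal} if every maximiser has only positive coordinates. A colouring is \emph{$\gamma$-optimal} if the vector $y$ of relative sizes of its classes satisfies $\pi(y)\ge\pi-\gamma$.

Given a $k$-graph $G$ and a $(k-1)$-graph $L$ on the same vertex set, $G+L$ denotes $G$ together with a new vertex whose link is $L$. A \emph{rooting} of $F$ is a pair $(e_0,\psi)$, where $e_0\in F$ and $\psi\colon V(F)\to[r]$ maps every edge other than $e_0$ into $P$. Its \emph{type} is the multiset $\psi(e_0)$.

\begin{dfn}
The pair $(F,P)$ is \emph{admissible} if $P$ is minimal, $F$ is not $P$-colourable, and for every $\eps>0$ there is an $\eta>0$ such that the following hold for all large $n$.
\begin{enumerate}[label=(A\arabic*)]
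\item\label{A1} Every $F$-free $G$ on $[n]$ with $|G|\ge(\pi-\eta)\binom nk$ satisfies $|G\setminus\Pi_\chi|\le\eps n^k$ for some $\chi$.
\item\label{A2} If $\chi$ is an $\eta$-optimal colouring of $[n]$, $\Pi_\chi+L$ is $F$-free, and $|L|\ge(\pi-\eta)\binom n{k-1}$, then $|L\setminus\Pi^i_\chi|\le\eps n^{k-1}$ for some $i$.
\item\label{A3} For every $k$-multiset $\tau\notin P$ and every sub-multiset $\{i,j\}$ of $\tau$, there are a rooting $(e_0,\psi)$ of type $\tau$ and two vertices of $e_0$, coloured $i$ and $j$, that lie together in no other edge of $F$.
\end{enumerate}
\end{dfn}

Condition~\ref{A1} is ordinary stability, \ref{A2} is its counterpart for one vertex, and~\ref{A3} is a form of edge-criticality. Every $F$ that is degree-stable with respect to a minimal pattern gives an admissible pair (Lemma~\ref{lem:degree}). This covers edge-critical graphs, their expansions, and the generalised triangles of uniformities three and four; see~\cite{LMR} and~\cite[Table~1]{HLZ}. Admissibility is strictly weaker, as the last three hypergraphs in Theorem~\ref{thm:examples} are not degree-stable~\cite{HLZ}.

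For $F'\subseteq F$, write $V(F')$ for the set of vertices covered by $F'$. Let
\[
\alpha=\min\left\{\frac{|V(F')|-k}{|F'|-1}:F'\subseteq F,\ |F'|\ge2\right\}
\]
be the reciprocal of the $k$-density of $F$, and call $F'$ \emph{tight} if it attains the minimum. We say that $F$ is \emph{strictly balanced} if $F$ itself is its only tight subhypergraph. Define
\[
s(e_0)=\min\{|F'|-1:F'\text{ is tight and }e_0\in F'\},\qquad
s=\min_{\tau\notin P}\ \max_{(e_0,\psi)\text{ of type }\tau}s(e_0),
\]
and, with the conventions $\min\emptyset=\infty$ and $1/\infty=0$,
\[
m_F=n^{k-\alpha}(\log n)^{1/s}.
\]
For edge-critical graphs this is the threshold function of~\cite{ESW}.

If $\chi$ has class proportions $y$ and $\chi(e)=\tau\notin P$, then $\Pi_\chi\cup\{e\}$ contains $\kappa_\tau(y)n^{v-k}+O(n^{v-k-1})$ copies of $F$, for some polynomial $\kappa_\tau$. When $\pi(y)$ has a unique maximiser $y^*$, we put
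\begin{equation}\label{eq:theta}
\kappa=\min_{\tau\notin P}\kappa_\tau(y^*),\qquad
\theta_F=\frac{\pi}{k!}\left(\frac{k-\alpha}{\kappa}\right)^{1/(f-1)}.
\end{equation}
Condition~\ref{A3} guarantees that $\kappa>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(F,P)$ be admissible and let $G\in\Free$ be uniformly random.
\begin{enumerate}[label=(\alph*)]
\item There are constants $c,C>0$ such that
\[
\lim_{n\to\infty}\Pr(G\text{ is $P$-colourable})=
\begin{cases}
0&\text{if }n\ll m\le c\,m_F,\\
1&\text{if }C\,m_F\le m\le\mathrm{ex}(n,F).
\end{cases}
\]
\item If $F$ is strictly balanced and $\pi(y)$ has a unique maximiser, then $s=f-1$, and one may take $c=(1-\eps)\theta_F$ and $C=(1+\eps)\theta_F$ for every $\eps\in(0,1)$.
\end{enumerate}
\end{thm}

We do not decide whether the threshold is sharp outside case~(b), and we do not treat Tur\'an problems whose extremal constructions are recursive or use several patterns.

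\section{Outline of the proof}

We use the general scheme of~\cite{BMSW} and~\cite{ESW}. The $0$-statement counts hypergraphs with a single edge outside a colouring. The $1$-statement starts from an approximate structure theorem, fixes a colouring, and treats vertices of low and high degree separately, using Janson's inequality for the former. The new ingredients are Lemma~\ref{lem:greedy}, which controls codegrees, and Proposition~\ref{prop:high}, which handles the high degrees.

\subsection{Locating the threshold}

Fix a near-optimal $\chi$, call the $k$-sets outside $\Pi_\chi$ \emph{defects}, and let $p=m/|\Pi_\chi|$. When $p$ is small, the $m$-edge $k$-graphs with one defect outnumber those with none by a factor $\Theta(m)$. A given defect completes no copy of $F$ with probability $\exp(-\Theta((pn^\alpha)^s))$, if its type is the most favourable one and $s<\infty$. The two effects balance when $m$ has order $m_F$. In case~(b) they balance at the density $p_*=p_*(n)$ defined by
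\begin{equation}\label{eq:pstar}
\kappa n^{v-k}p_*^{f-1}=(k-\alpha)\log n,
\end{equation}
and $\theta_Fm_F=p_*\cdot\pi n^k/k!$. For the Fano plane, $p_*$ is also the threshold in~\cite{Hos}.

\subsection{The $0$-statement}

Harris's inequality makes one half of this comparison rigorous. To avoid overcounting, we show that a typical subhypergraph of $\Pi_\chi$ has essentially only one colouring.

\subsection{The $1$-statement}

Suppose first that every vertex lies in few defects. When $k\ge3$, defects can still cluster on pairs or larger sets, and then the copies of $F$ through them overlap too much for Janson's inequality. We select a subfamily $U$ of the defects greedily, using~\ref{A3} to choose copies of $F$ whose other edges avoid the clusters. The unselected defects turn out to lie in a set of size $O(|U|/p)$ determined by $U$, so there are few ways to choose them.

For the remaining vertices, we let $Z$ be the weighted number of atypical links that can be attached to a random subhypergraph of $\Pi_\chi$ without creating $F$. A moment of $Z$ of order linear in $n$ counts hypergraphs with linearly many extra vertices, which the container theorem does accurately enough. Jensen's inequality then bounds all smaller moments, and H\"older's inequality combines the two cases. All estimates hold uniformly as $p\to1$, so values of $m$ close to $\mathrm{ex}(n,F)$ need no separate treatment.

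\section{Preliminaries}

Until Section~\ref{sec:examples}, $(F,P)$ is a fixed admissible pair. Constants may depend on it, and $n$ is always sufficiently large.

Since $P$ is minimal and omits some multiset, $0<\pi<1$. Every $k$-partite $k$-graph is $P$-colourable, so $F$ is not $k$-partite. Hence $f\ge3$ and $F$ contains a Berge cycle. A Berge cycle with $j$ edges covers at most $(k-1)j$ vertices, and therefore
\begin{equation}\label{eq:alpha}
0<\alpha<k-1.
\end{equation}

\subsection{Probabilistic inequalities}

For $p\in(0,1)$ we always write
\[
\lambda=\frac p{1-p},\qquad \ell=\log(1+\lambda)=-\log(1-p),\qquad x=pn^\alpha.
\]
Note that $\ell\ge p$, and that $\ell\le2p$ if $p\le1/2$. Let $R$ be a $p$-random subset of an $N$-set, that is, one containing each element independently with probability $p$. Every family $\cA$ of subsets satisfies
\begin{equation}\label{eq:weight}
\sum_{A\in\cA}\lambda^{|A|}=(1+\lambda)^N\,\Pr(R\in\cA).
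\end{equation}
We call this sum the \emph{weight} of $\cA$. If $p=m/N$, then $m$ is a mode and a median of $|R|$. In particular,
\begin{equation}\label{eq:mode}
\lambda^{-m}(1+\lambda)^N\le(N+1)\binom Nm.
\end{equation}
We also use Chernoff's bounds, including the fact that a binomial variable $X$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(X\ge a)\le e^{-a}\qquad\text{whenever }a\ge e^2\,\Ex X.
\end{equation}

\begin{lemma}[Harris~\cite{Har}; Janson~\cite{Jan}, see {\cite[Theorem~2.18]{JLR}}]\label{lem:HJ}
Let $(K_i)$ be a finite sequence of nonempty sets. Put $\mu=\sum_ip^{|K_i|}$ and $\Delta=\sum p^{|K_i\cup K_j|}$, where the sum is over all ordered pairs $(i,j)$ with $K_i\cap K_j\ne\emptyset$, including $i=j$. Then
\[
\prod_i\big(1-p^{|K_i|}\big)\le\Pr(K_i\nsubseteq R\text{ for all }i)\le\exp(-\mu^2/\Delta).
\]
\end{lemma}

\begin{lemma}\label{lem:layers}
Let $\cA$ be a decreasing family, and let $a_j$ be the proportion of $j$-sets that belong to it.
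\begin{enumerate}[label=(\roman*)]
\item For every $p$ and $j$, we have $a_j\ge\Pr(R\in\cA)-\Pr(|R|<j)$.
\item If $1\le t\le m<N$ and $p=m/N$, then $a_{m-t}\binom N{m-t}\le4t\lambda^t\,\Pr(R\in\cA)\binom Nm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $(a_j)$ is nonincreasing. This gives (i), and also $\Pr(R\in\cA)\ge a_{m-t}\Pr(|R|\le m-t)$. With $u=\Pr(|R|=m)$, it follows that
\[
a_{m-t}\binom N{m-t}\le\lambda^t\,\Pr(R\in\cA)\binom Nm\cdot\frac{\Pr(|R|=m-t)}{u\,\Pr(|R|\le m-t)}.
\]
If $u\ge1/(4t)$, the last fraction is at most $4t$. Otherwise $\Pr(|R|\le m-t)\ge1/2-tu\ge1/4$, and the fraction is at most $4$.
\end{proof}

\subsection{Containers and removal}

We use the container theorem in the following form.

\begin{thm}[{\cite[Theorem~2.2]{BMS}}, see also~\cite{ST}]\label{thm:BMS}
For all $f\ge2$ and $a,\eps>0$ there is a $K$ with the following property. Let $\cH$ be a nonempty $f$-uniform hypergraph on $N$ vertices, let $p_0\in(0,1)$, and suppose that every $j$-set, $1\le j\le f$, lies in at most $ap_0^{j-1}|\cH|/N$ edges. Then there is a map $D$ such that every independent set $I$ has a subset $S$ for which $|S|\le Kp_0N$, $I\setminus S\subseteq D(S)$, and $D(S)$ spans fewer than $\eps|\cH|$ edges.
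\end{thm}

\begin{cor}\label{cor:containers}
For every $\xi\in(0,1)$ there is a $C$ such that the following holds for $Cn^{-\alpha}\le p<1$. Let $\cH$ be any family of copies of $F$ on a vertex set of size between $n$ and $2n$. Then there are a family $\cS$ of $k$-graphs and $k$-graphs $\Gamma(S)$, $S\in\cS$, such that:
\begin{enumerate}[label=(\roman*)]
\item every $G$ containing no member of $\cH$ satisfies $S\subseteq G\subseteq\Gamma(S)$ for some $S\in\cS$;
\item every $\Gamma(S)$ contains at most $\xi n^v$ members of $\cH$;
\item every $S\in\cS$ has at most $\xi pn^k$ edges, and $\cS$ has weight at most $\exp(\xi\ell n^k)$.
\end{enumerate}
\end{cor}
\begin{proof}
If $|\cH|\le\xi n^v$, take $\cS=\{\emptyset\}$ and let $\Gamma(\emptyset)$ be complete. Otherwise, note that any $j$ edges of $F$ cover at least $k+\alpha(j-1)$ vertices, so any $j$ distinct $k$-sets lie in $O(n^{v-k-\alpha(j-1)})$ copies of $F$. Theorem~\ref{thm:BMS} therefore applies with $p_0=n^{-\alpha}$. It gives sets $S$ of size at most $Kn^{k-\alpha}$, where $K=K(\xi)$, and sets $D(S)$ containing at most $\xi n^v/2$ members of $\cH$. Put $\Gamma(S)=S\cup D(S)$; this adds only $o(n^v)$ copies of $F$.

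To bound the weight, let $\xi_1=\xi/2^{k+1}$ and $z=\xi_1(1-p)<1$. Then
\[
\sum_{S\in\cS}\lambda^{|S|}\le z^{-Kn^{k-\alpha}}(1+z\lambda)^{(2n)^k}
\le\exp\Big(Kn^{k-\alpha}\big(\ell+\log(1/\xi_1)\big)+\xi pn^k/2\Big).
\]
Both assertions of (iii) follow when $C$ is large.
\end{proof}

We also need the hypergraph removal lemma~\cite{Gow,NRS,RS}. The coloured version below follows from the partite form in~\cite{Tao} by assigning to each vertex of $H$ a copy of its colour class. For $1$-graphs it is trivial.

\begin{lemma}\label{lem:removal}
Let $H$ be a vertex-coloured $j$-graph with $h$ vertices, possibly including isolated ones, and let $a,\eps>0$. There is a $\xi>0$ such that the following holds. If a $j$-graph on $n$ coloured vertices, with all classes of size at least $an$, admits at most $\xi n^h$ colour-preserving embeddings of $H$, then they can all be destroyed by deleting at most $\eps n^j$ edges.
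\end{lemma}

\section{On $P$-colourable hypergraphs}\label{sec:col}

This section uses only the minimality of $P$. Let $\Col$ be the family of $P$-colourable $k$-graphs on $[n]$ with $m$ edges, and let $N^*=\max_\chi|\Pi_\chi|$. A colouring with proportions $y$ has $|\Pi_\chi|=\pi(y)\binom nk+O(n^{k-1})$, so $N^*=(\pi+o(1))\binom nk$.

\subsection{Near-optimal colourings}

\begin{lemma}\label{lem:optimal}
There are $c_0,\gamma_0>0$ such that every $\gamma_0$-optimal colouring $\chi$ of $[n]$ has all classes of size at least $c_0n$ and satisfies $|\Pi_\chi|\ge\pi n^k/(2k!)$. Moreover, for every $\eps>0$ there is a $\gamma>0$ such that every $\gamma$-optimal $\chi$ satisfies $\big||\Pi_\chi^i|-\pi\binom n{k-1}\big|\le\eps\binom n{k-1}$ for all $i$.
\end{lemma}
\begin{proof}
The maximisers of $\pi(y)$ form a compact subset of the interior of the simplex, and $y$ approaches this set as $\pi(y)\to\pi$. At a maximiser, all partial derivatives of the homogeneous polynomial $\pi(y)$ agree, and by Euler's identity they equal $k\pi$. Finally, $|\Pi^i_\chi|=\frac1k\partial_i\pi(y)\binom n{k-1}+O(n^{k-2})$.
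\end{proof}

From now on, every constant named $\gamma$ is at most $\gamma_0$.

\subsection{Uniqueness of colourings}

A map $\phi\colon[r]\to[r]$ is a \emph{homomorphism} if it sends members of $P$ to members of $P$. Pushing a maximiser forward by a homomorphism gives another maximiser. By minimality, every homomorphism is therefore a bijection, and hence an automorphism of $P$. Let $d(\chi,\chi')$ be the least number of vertices on which $\phi\circ\chi$ and $\chi'$ differ, over all automorphisms $\phi$. If $d(\chi,\chi')=0$, we call the colourings \emph{equivalent}; in that case $\Pi_\chi=\Pi_{\chi'}$. Related uniqueness statements appear in~\cite{HLZ,PS95}.

\begin{lemma}\label{lem:distance}
There is a $c_1>0$ such that $|\Pi_\chi\setminus\Pi_{\chi'}|\ge c_1d(\chi,\chi')n^{k-1}$ for every $\gamma_0$-optimal $\chi$ and every $\chi'$.
\end{lemma}
\begin{proof}
For each $i$, choose $\phi(i)$ so that $W_i=\{w:\chi(w)=i,\ \chi'(w)=\phi(i)\}$ has at least $c_0n/r$ elements. If $\phi$ is not a homomorphism, then $\Omega(n^k)$ edges of $\Pi_\chi$ inside $W=\bigcup_iW_i$ are missing from $\Pi_{\chi'}$, and we are done. Otherwise $\phi$ is an automorphism, and we may assume that it is the identity.

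Let $w$ be a vertex with $\chi(w)=i\ne j=\chi'(w)$. There is a $(k-1)$-multiset $\sigma$ with $\sigma+i\in P$ and $\sigma+j\notin P$. Indeed, otherwise the map that sends $i$ to $j$ and fixes all other colours would be a non-bijective homomorphism. Hence $\Pi_\chi\setminus\Pi_{\chi'}$ contains $\Omega(n^{k-1})$ edges consisting of $w$ and $k-1$ vertices of $W$. These edges are different for different $w$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $m\ge n\log^2n$ and fix $\gamma>0$. If $\chi$ is $\gamma$-optimal, then all but an $n^{-\omega(1)}$-proportion of the $m$-subsets $G$ of $\Pi_\chi$ satisfy
\begin{equation}\label{eq:unique}
|G\setminus\Pi_{\chi'}|\ge2\quad\text{for every $\chi'$ not equivalent to $\chi$}.
\end{equation}
Moreover,
\begin{equation}\label{eq:count}
\frac12|\Col|\le\sum_{\chi\ \gamma\text{-optimal}}\binom{|\Pi_\chi|}m\le2\,r!\,|\Col|.
\end{equation}
\end{prop}
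\begin{proof}
At most $r!(rn)^d$ colourings $\chi'$ have $d(\chi,\chi')=d$. For each of them, by Lemma~\ref{lem:distance}, some $m-1$ edges of a random $G$ lie in $\Pi_{\chi'}$ with probability at most $m\exp(-c_1d(m-1)/n)$. Summing over $d\ge1$ proves the first assertion, which implies the upper bound in~\eqref{eq:count}. For the lower bound, the colourings that are not $\gamma$-optimal account for at most $r^n(1-\gamma/2)^m\binom{N^*}m\le|\Col|/2$ members of $\Col$.
\end{proof}

\section{The $0$-statement}

Given $\chi$, $p$, and a set $U$ of defects, we write
\[
q(U)=\Pr(R\cup U\text{ is $F$-free}),
\]
where, here and in the rest of the paper, $R$ is a $p$-random subset of $\Pi_\chi$.

\subsection{Below the $k$-density}

\begin{prop}\label{prop:below}
There is a $c_2>0$ such that $|\Col|\ll|\Free|$ whenever $n\ll m\le c_2n^{k-\alpha}$.
\end{prop}
\begin{proof}
Let $F'$ be tight, let $p=2m/\binom nk$, and let $a=(1-\pi)/5$. By Lemma~\ref{lem:HJ}, a $p$-random $k$-graph on $[n]$ is $F'$-free with probability at least
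\[
\exp\big(-2n^{|V(F')|}p^{|F'|}\big)=\exp\big(-2pn^kx^{|F'|-1}\big)\ge e^{-am},
\]
provided that $c_2$ is small. By Lemma~\ref{lem:layers}(i), the proportion of $m$-edge $k$-graphs that are $F$-free is at least $e^{-am}-e^{-m/4}$. The proportion that are $P$-colourable is at most $r^n\big(\frac{1+\pi}2\big)^m\le e^{-2am}$.
\end{proof}

This proves the $0$-statement when $s=\infty$.

\subsection{Above the $k$-density}

Suppose now that $s<\infty$ and $c_2n^{k-\alpha}\le m\le c\,m_F$, where $c$ is sufficiently small in case~(a), and $c=(1-\eps)\theta_F$ in case~(b).

\begin{lemma}\label{lem:onedefect}
There are $\gamma,\zeta>0$ and $\tau\notin P$ such that, if $\chi$ is $\gamma$-optimal, $\chi(e)=\tau$, and $p=(1+\zeta)m/|\Pi_\chi|$, then $q(\{e\})\ge n^{-(k-\alpha)+\zeta}$.
\end{lemma}
\begin{proof}
In case~(a), let $\tau$ attain the minimum in the definition of $s$, and take $\gamma=\gamma_0$ and $\zeta=1/2$. A copy of $F$ in $\Pi_\chi\cup\{e\}$ defines a rooting of type $\tau$. It therefore contains a copy of a tight $F'$ consisting of $e$ and at most $s$ other edges. The expected number of such copies of tight hypergraphs in $R\cup\{e\}$ is $O(x+\dots+x^s)=O(1+c\log n)$. For small $c$, Lemma~\ref{lem:HJ} gives $q(\{e\})\ge n^{-1/2}$, which suffices by~\eqref{eq:alpha}.

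In case~(b), choose $\tau$ with $\kappa_\tau(y^*)=\kappa$. If $\gamma$ and $\zeta\le\eps/4$ are small, then $p\le(1-\eps/2)p_*$. Since $f-1\ge2$, Lemma~\ref{lem:HJ} and~\eqref{eq:pstar} give $q(\{e\})\ge n^{-(1-\eps/2)(k-\alpha)}$, which again suffices.
\end{proof}

\begin{proof}[Proof of the $0$-statements of Theorem~\ref{thm:main}]
Count triples $(\chi,e,G')$ in which $\chi$ is $\gamma$-optimal, $\chi(e)=\tau$, and $G'$ is an $(m-1)$-subset of $\Pi_\chi$ that satisfies~\eqref{eq:unique} and for which $G'\cup\{e\}$ is $F$-free. For each $\chi$ there are $\Omega(n^k)$ choices of $e$. By Lemmas~\ref{lem:layers}(i) and~\ref{lem:onedefect} and Proposition~\ref{prop:unique}, there are then at least
\[
\frac12n^{-(k-\alpha)+\zeta}\binom{|\Pi_\chi|}{m-1}\ge\frac{c_2}2n^{\zeta-k}\binom{|\Pi_\chi|}m
\]
choices of $G'$. By~\eqref{eq:unique}, the hypergraph $G'\cup\{e\}$ determines $\chi$ up to equivalence, and hence also determines $e$. It thus arises from at most $r!$ triples. Now~\eqref{eq:count} gives $|\Free|=\Omega(n^\zeta)|\Col|$.
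\end{proof}

\section{Approximate $1$-statement}

The next theorem is a standard application of containers, cf.~\cite{BMS}. We include a proof that covers the whole range of $m$.

\begin{thm}\label{thm:approx}
For every $\delta>0$ there is a $C$ such that, if $Cn^{k-\alpha}\le m\le\mathrm{ex}(n,F)$, then almost every $G\in\Free$ satisfies $|G\setminus\Pi_\chi|\le\delta m$ for some $\delta$-optimal $\chi$.
\end{thm}
\begin{proof}
Choose constants $\eps_1,\eta,\xi$ in this order, each sufficiently small in terms of $\delta$ and its predecessors. Let $p=m/N^*$ if $m<N^*$, and $p=1/2$ otherwise. Apply Corollary~\ref{cor:containers} to the family of all copies of $F$ on $[n]$. Call $\Gamma(S)$ \emph{small} if it has at most $(\pi-\eta)\binom nk$ edges. By Lemma~\ref{lem:removal} and~\ref{A1}, every other $\Gamma(S)$ has at most $\eps_1n^k$ edges outside some $\Pi_\chi$, and this $\chi$ is necessarily $\delta$-optimal.

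A small container can contain a member of $\Free$ only if $m<N^*$. By~\eqref{eq:weight} and~\eqref{eq:mode}, the number of such members is at most
\[
\lambda^{-m}e^{\xi\ell n^k}(1+\lambda)^{(\pi-\eta)\binom nk}\le(N^*+1)\binom{N^*}me^{-\eta\ell\binom nk/2}.
\]
Next, consider those $G$ that lie in a container that is not small, but have more than $\delta m$ edges outside the corresponding $\Pi_\chi$. They exist only if $\delta m<\eps_1n^k$, and then $m\le N^*/2$. At least $\delta m/2$ of these edges lie outside $S$. By~\eqref{eq:weight}--\eqref{eq:chernoff}, the number of such $G$ is at most
\[
\lambda^{-m}e^{\xi\ell n^k}(1+\lambda)^{N^*+\eps_1n^k}e^{-\delta m/2}\le(N^*+1)\binom{N^*}me^{-\delta m/4}.
\]
Since $|\Free|\ge\binom{N^*}m$ and $\ell\binom nk\ge m\ge n$, both bounds are $o(|\Free|)$.
\end{proof}

\section{The $1$-statement}

\subsection{The main estimates}

In this subsection, and in Sections~\ref{sec:low} and~\ref{sec:high}, $\chi$ is a $\gamma_0$-optimal colouring of an $n$-set $V$, and we omit it from $\Pi_\chi$ and $\Pi^i_\chi$. For $J\subseteq V$, let $\deg_U(J)$ be the number of members of $U$ that contain $J$. A set $U$ of defects is \emph{$M$-sparse} if
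\[
\deg_U(J)\le\left\lceil\frac{pn^{k-|J|}}{M\log n}\right\rceil\qquad\text{whenever }0\le|J|\le k.
\]
The precise location of the threshold enters the proof only through the condition
\begin{equation}\label{eq:star}
q(U)\le(pn^k)^{-(1+\zeta)|U|}\quad\text{for every $M$-sparse set $U$ of defects}.
\end{equation}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}[label=(\roman*)]
\item There are $C_0,M_0\ge1$ such that~\eqref{eq:star} holds with $\zeta=1$ and every $M\ge M_0$ whenever $C_0n^{-\alpha}(\log n)^{1/s}\le p<1$.
\item In case~(b), for every $\eps\in(0,1)$ there are $M\ge1$ and $\gamma>0$ such that~\eqref{eq:star} holds with $\zeta=\eps/4$ whenever $\chi$ is $\gamma$-optimal and $(1+\eps)p_*\le p<1$.
\end{enumerate}
\end{lemma}

\begin{prop}[Low degrees]\label{prop:low}
Let $\zeta\in(0,1]$, $M\ge1$, and $\beta=\zeta/8$. There are $\eps_L,C>0$ such that the following holds if $Cn^{-\alpha}\le p<1$ and~\eqref{eq:star} is satisfied. Let $\cT$ consist of all nonempty sets of defects in which every vertex has degree at most $\eps_Lpn^{k-1}$. Then
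\[
\sum_{T\in\cT}(2\lambda)^{|T|}q(T)^{1-\beta}\le n^{-\beta}.
\]
\end{prop}

\begin{prop}[High degrees]\label{prop:high}
For every $\eps_H\in(0,1)$ there are $\eta,\sigma,\gamma,C>0$ such that the following holds if $\chi$ is $\gamma$-optimal and $Cn^{-\alpha}\le p<1$. Let $Z(R)$ be the weight of the family of all $(k-1)$-graphs $L$ on $V$ such that $R+L$ is $F$-free and $|L\setminus\Pi^i|\ge\eps_Hpn^{k-1}$ for every $i$. Then, for all real $0<t\le\sigma n/2$,
\[
\Ex\big[Z(R)^t\big]\le(1+\lambda)^{t(\pi-\eta)\binom n{k-1}}.
\]
\end{prop}

Before proving these three estimates, we use them to finish the proof of the main theorem.

\subsection{Deducing the $1$-statement}

\begin{proof}[Proof of the $1$-statements of Theorem~\ref{thm:main}]
Take $\zeta$ and $M$ from Lemma~\ref{lem:sparse}(i) in case~(a), and from Lemma~\ref{lem:sparse}(ii), applied with $\eps/2$, in case~(b). Let $\beta$ and $\eps_L\le1$ be given by Proposition~\ref{prop:low}, and put
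\[
\rho=\eps_L/6,\qquad D=\rho m/n,\qquad\eps_H=\rho\pi/(2k!).
\]
Take $\eta$ and $\sigma$ from Proposition~\ref{prop:high}. Then choose $\gamma$ sufficiently small, $\delta$ much smaller, and, in case~(a), $C$ sufficiently large.

\smallskip\noindent\emph{Step 1: separating the vertices.}
Let $G\in\Free$. Given $Y\subseteq[n]$ and a colouring $\chi$ of $[n]\setminus Y$, put $T=(G-Y)\setminus\Pi_\chi$. For $y\in Y$, let $L_y=\{X\subseteq[n]\setminus Y:X\cup\{y\}\in G\}$. We call $(Y,\chi)$ a \emph{decomposition} of $G$ if
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} every vertex has degree at most $3D$ in $T$;
\item\label{D2} $|L_y\setminus\Pi^i_\chi|\ge D$ for all $y\in Y$ and all $i$;
\item\label{D3} $|Y|\le\delta n/\rho$, and both $\chi$ and its extension $\bar\chi$ that gives $Y$ colour $1$ are $\gamma$-optimal.
\end{enumerate}
Almost every $G$ has a decomposition. Start with $Y=\emptyset$ and the colouring from Theorem~\ref{thm:approx}. If~\ref{D1} fails, move an offending vertex into $Y$. If~\ref{D2} fails for $y$ and $i$, remove $y$ from $Y$ and give it colour $i$. Each step decreases $|T|+2D|Y|$ by at least $D$, so the process stops within $\delta m/D=\delta n/\rho$ steps. As each step affects one vertex, \ref{D3} holds at the end. If $G$ is not $P$-colourable, then $Y$ or $T$ is nonempty.

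Fix a $\gamma$-optimal colouring $\bar\chi$ of $[n]$ and let $N=|\Pi_{\bar\chi}|$. Let $X_b$ be the number of $G\in\Free\setminus\Col$ that have a decomposition with $|Y|=b$ and extension $\bar\chi$. By~\eqref{eq:count}, it suffices to show that, uniformly in $\bar\chi$,
\begin{equation}\label{eq:goal}
\sum_bX_b\le o(1)\cdot\binom Nm.
\end{equation}
If $m<N$, let $p=m/N$. If $m\ge N$, let $p\in(1/2,1)$ be arbitrary. In both cases
\[
m/n\le pn^{k-1}\le(2k!/\pi)\,m/n.
\]
We shall apply the main estimates on $[n]\setminus Y$, which has $n'=n-b\ge(1-\delta/\rho)n$ vertices. Their hypotheses on $p$ hold; in case~(b) this is because $p\ge(1+\eps-o(1))p_*(n)\ge(1+\eps/2)p_*(n')$. Moreover, $3D\le\eps_Lp(n')^{k-1}$ and $D\ge\eps_Hp(n')^{k-1}$. Hence $T\in\cT\cup\{\emptyset\}$, and every $L_y$ is among the links counted by $Z\big((G-Y)\cap\Pi_\chi\big)$.

\smallskip\noindent\emph{Step 2: nonempty $Y$.}
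Fix $Y$ with $|Y|=b\ge1$ and write $N_1=\binom{n'}{k-1}$. A hypergraph $G$ is determined by $(G-Y)\cap\Pi_\chi$, the set $T$, the links $L_y$, and its edges with at least two vertices in $Y$. The relevant $G$ therefore have total weight at most
\[
(1+\lambda)^{|\Pi_\chi|+b^2n^{k-2}}\sum_{T\in\cT\cup\{\emptyset\}}\lambda^{|T|}\,\Ex\big[\mathbf 1\{R\cup T\text{ is $F$-free}\}\,Z(R)^b\big].
\]
By H\"older's inequality, the expectation is at most $q(T)^{1-\beta}\,\Ex[Z(R)^{b/\beta}]^\beta$. As $b/\beta\le\sigma n'/2$, Propositions~\ref{prop:low} and~\ref{prop:high} bound the sum by $2(1+\lambda)^{b(\pi-\eta)N_1}$. We also have $b^2n^{k-2}\le\eta bN_1/4$ and, by Lemma~\ref{lem:optimal},
\[
N\ge|\Pi_\chi|+b|\Pi^1_\chi|\ge|\Pi_\chi|+b(\pi-\eta/4)N_1.
\]
There are at most $n^b$ choices of $Y$, so $\lambda^mX_b\le2(1+\lambda)^N\big(ne^{-\eta\ell N_1/2}\big)^b$. By~\eqref{eq:alpha}, $\ell N_1$ is at least a positive power of $n$. Consequently,
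\begin{equation}\label{eq:bpositive}
\sum_{b\ge1}X_b\le n^{-2k}\lambda^{-m}(1+\lambda)^N.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Suppose that $m<N$. Then~\eqref{eq:mode} shows that the right-hand side of~\eqref{eq:bpositive} is $o(1)\binom Nm$. By Lemma~\ref{lem:layers}(ii) and Proposition~\ref{prop:low},
\[
X_0\le\sum_{T\in\cT}4|T|\lambda^{|T|}q(T)\binom Nm\le4n^{-\beta}\binom Nm.
\]
This proves~\eqref{eq:goal}. Suppose instead that $m\ge N$. Then~\eqref{eq:weight}, Proposition~\ref{prop:low}, and~\eqref{eq:bpositive} give
\[
\sum_{b\ge0}X_b\le\big(n^{-\beta}+n^{-2k}\big)\lambda^{-m}(1+\lambda)^N.
\]
Letting $p\to1$ with $n$ fixed shows that the integer on the left is less than $1$. Thus~\eqref{eq:goal} holds here too.
\end{proof}

\section{The $1$-statement: low degrees}\label{sec:low}

\subsection{Applying Janson's inequality}

Let $e_0\in F$, let $S$ be a nonempty subset of $F\setminus\{e_0\}$, and let $j=j(S)=|V(S)\cap e_0|$. Put
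\[
\omega(S)=n^{|V(S)|-j}p^{|S|}.
\]
The definition of $\alpha$, applied to $S\cup\{e_0\}$ and to $S$, gives
\begin{equation}\label{eq:omega}
\omega(S)\ge x^{|S|}\qquad\text{and}\qquad\omega(S)\ge x^{|S|-1}pn^{k-j}.
\end{equation}
Unless $S\cup\{e_0\}$ is tight, the first bound can be improved by a factor $n^{\Omega(1)}$. In this section we always have $x\ge1$.

A \emph{frame} at a defect $e$ is a rooting $(e_0,\psi)$ together with a colour-preserving bijection $\iota\colon e_0\to e$. Its \emph{traces} are the sets $\iota(g\cap e_0)$ with $g\in F\setminus\{e_0\}$. Suppose that a frame has been chosen at every member of a nonempty set $U$ of defects. If $|S|\ge2$, let $d(S)$ be the maximum of $\deg_U(J)$ over all $J$ of size $j(S)$. If $|S|=1$, define $d(S)$ in the same way, but count only the members of $U$ whose frame has $J$ as a trace.

\begin{lemma}\label{lem:frames}
We have $q(U)\le\exp(-c_3|U|/w)$, where $c_3>0$ is a constant and $w$ is the maximum of $d(S)/\omega(S)$ over all root edges $e_0$ used by the frames and all nonempty $S\subseteq F\setminus\{e_0\}$.
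\end{lemma}
\begin{proof}
For each $e\in U$, consider the $\Omega(n^{v-k})$ injections $\varphi\colon V(F)\to V$ that extend $\iota$ and satisfy $\chi\circ\varphi=\psi$. Put $K_\varphi=\varphi(F\setminus\{e_0\})\subseteq\Pi$. If $R\cup U$ is $F$-free, then $R$ contains no $K_\varphi$. In the notation of Lemma~\ref{lem:HJ}, we have $\mu=\Omega(|U|\mu_1)$, where $\mu_1=n^{v-k}p^{f-1}$.

Fix $\varphi$. To specify a $\varphi'$ with $K_\varphi\cap K_{\varphi'}\ne\emptyset$, first choose its root edge $e_0$, the set $S$ that it maps onto $K_\varphi\cap K_{\varphi'}$, and its restriction to $V(S)$. There are $O(1)$ ways to do so. Then choose the defect $\varphi'(e_0)$, in at most $d(S)$ ways, and the images of the remaining $v-k-|V(S)|+j(S)$ vertices. For a given $e_0$ and $S$, the sum of $p^{|K_{\varphi'}\setminus K_\varphi|}$ over these $\varphi'$ is therefore
\begin{equation}\label{eq:overlap}
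O\big(d(S)\,n^{v-k-|V(S)|+j(S)}p^{f-1-|S|}\big)=O\big(\mu_1d(S)/\omega(S)\big).
\end{equation}
Hence $\Delta=O(\mu\mu_1w)$ and $\mu^2/\Delta=\Omega(|U|/w)$.
\end{proof}

\subsection{Sparse sets of defects}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $U$ be $M$-sparse. By~\eqref{eq:omega}, for all $e_0$, $S$, and $J$ with $|J|=j(S)$,
\begin{equation}\label{eq:ratio}
\frac{\deg_U(J)}{\omega(S)}\le\frac1{\omega(S)}+\frac1{M\log n}.
\end{equation}

(i) At each defect choose a frame with $s(e_0)\ge s$. If $S\cup\{e_0\}$ is tight, then $|S|\ge s$ and $\omega(S)\ge x^s\ge C_0\log n$. Otherwise $\omega(S)\ge n^{\Omega(1)}$. Thus $w\le(1/C_0+1/M)/\log n$. For large $C_0$ and $M_0$, Lemma~\ref{lem:frames} gives $q(U)\le n^{-2k|U|}$.

(ii) We take $M\ge M_0$. By (i), we may assume that $\mu_1=x^{f-1}=O(\log n)$, and so $x=O(\sqrt{\log n})$. Apply Lemma~\ref{lem:HJ} to the sets $K$, indexed by all pairs $(e,K)$ such that $e\in U$, $K\subseteq\Pi$, and $K\cup\{e\}$ is a copy of $F$. If $\gamma$ is small, then~\eqref{eq:pstar} gives
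\[
\mu\ge(1+\eps/2)(k-\alpha)|U|\log n.
\]
The diagonal terms contribute $\mu$ to $\Delta$. For two indices $(e,K)$ and $(e',K')$ with $K\ne K'$, the overlap corresponds to a set $S$ for which $S\cup\{e_0\}$ is a proper subhypergraph of $F$, and so is not tight. By the count leading to~\eqref{eq:overlap}, and by~\eqref{eq:ratio}, these terms contribute $O(\mu/M)$.

It remains to consider $K=K'$ and $e\ne e'$. The sets $J=e\cap V(K)$ and $J'=e'\cap V(K)$ have the same size $j=k-v+|V(K)|$. The second bound in~\eqref{eq:omega}, with $S=F\setminus\{e_0\}$, shows that $pn^{k-j}\le x$. Hence every $j$-set lies in at most one member of $U$. It follows that $J'\ne J$, and so $I=J'\cap e$ has some size $i<j$. Given $e$, choose $I$, then $e'$ and $J'$, and then the other vertices of $K$. The number of pairs $(K,e')$ is at most a constant times
\[
\max_{i,j}\left(1+\frac{pn^{k-i}}{\log n}\right)n^{v-k-(j-i)}\le\left(\frac1n+\frac x{\log n}\right)n^{v-k}=o(n^{v-k}),
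\]
where the maximum is over the values of $i<j$ that occur. These terms contribute $o(\mu)$.

Altogether $\Delta\le(1+O(1/M))\mu$. For large $M$, we get $q(U)\le n^{-(1+\eps/3)(k-\alpha)|U|}$. This implies~\eqref{eq:star}, since $pn^k=n^{k-\alpha+o(1)}$.
\end{proof}

\subsection{Clustered defects}

For every $k$-graph $U$ and every $a>0$, at most $\binom kj|U|/(apn^{k-j})$ sets of size $j$ have degree at least $apn^{k-j}$ in $U$. Consequently,
\begin{equation}\label{eq:shadow}
\Big|\Big\{e\in\tbinom Vk:\deg_U(J)\ge apn^{k-|J|}\text{ for some }J\subseteq e\Big\}\Big|\le\frac{2^k|U|}{ap}.
\end{equation}
In the next lemma it is essential that the constant $C_k=2^k+k^28^k$ does not depend on $A$.

\begin{lemma}\label{lem:greedy}
For every $A>0$ there are $\eps_L,C>0$ such that the following holds for $Cn^{-\alpha}\le p<1$. There is a map $U\mapsto\mathrm{cl}(U)$ on $k$-graphs such that every $T\in\cT$ has a nonempty subset $U$ with
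\[
T\setminus U\subseteq\mathrm{cl}(U),\qquad|\mathrm{cl}(U)|\le C_k|U|/p,\qquad q(U)\le\exp(-A\ell|U|/p).
\]
\end{lemma}
\begin{proof}
Let $\nu>0$ be small. Put $\nu_j=\nu^{2^{k-j}}$ for $0\le j\le k$, so that $\nu_{j-1}=\nu_j^2$ and $\nu_j\le\nu$, and let $\eps_L=\nu_0/2$. Let $h$ be the largest size of the intersection of two edges of $F$. With respect to $U$, call a set $J$
\begin{itemize}
\item \emph{full} if $\deg_U(J)\ge pn^{k-|J|}$;
\item \emph{heavy} if $|J|\le h$ and $\deg_U(J)\ge\nu_{|J|}pn^{k-|J|}$.
\end{itemize}
Let $\mathrm{cl}(U)$ consist of the $k$-sets that contain a full set or two distinct inclusion-minimal heavy sets. If $U\subseteq T\in\cT$, then no set of size $0$ or $1$ is heavy.

Start with $U=\emptyset$. As long as there is an $e\in T$ outside $U\cup\mathrm{cl}(U)$, choose a frame at $e$ none of whose traces is currently heavy, and add $e$ to $U$. Such a frame exists. If $e$ has no heavy subset, any frame will do. Otherwise all heavy subsets of $e$ contain the unique minimal one, which has at least two vertices, and~\ref{A3} gives a frame in which no trace contains both of these vertices. When the process stops, $U\ne\emptyset$ and $T\setminus U\subseteq\mathrm{cl}(U)$.

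\smallskip\noindent\emph{The size of $\mathrm{cl}(U)$.}
By~\eqref{eq:shadow}, at most $2^k|U|/p$ of the $k$-sets contain a full set. Consider a $k$-set containing distinct minimal heavy sets $J$ and $J'$, of sizes $j\ge j'$. The set $I=J\cap J'$ has size $i<j'$ and is not heavy, so $\deg_U(I)\le\nu_{j'}^2pn^{k-i}$. There are at most $2^k|U|/(\nu_jpn^{k-j})$ choices of $J$, and then at most $2^k$ choices of $I$. Given $I$, there are at most
\[
\frac{2^k\deg_U(I)}{\nu_{j'}pn^{k-j'}}\le2^k\nu_{j'}n^{j'-i}
\]
choices of $J'$, and then at most $n^{k-j-j'+i}$ choices of the remaining vertices. As $\nu_{j'}\le\nu_j$, the product is at most $8^k|U|/p$. Summing over $j$ and $j'$ proves the bound on $|\mathrm{cl}(U)|$.

\smallskip\noindent\emph{The bound on $q(U)$.}
By construction, every $J$ satisfies $\deg_U(J)\le pn^{k-|J|}+1$ and is a trace of at most $\nu pn^{k-|J|}+1$ frames. By~\eqref{eq:omega}, we have $d(S)/\omega(S)\le\nu+1/x$ if $|S|=1$, and $d(S)/\omega(S)\le2/x$ if $|S|\ge2$. If $p\le1/2$, then $\ell/p\le2$, and the claim follows from Lemma~\ref{lem:frames} once $\nu$ is small and $C$ is large.

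If $p>1/2$, we apply Lemma~\ref{lem:frames} to the same frames at density $1/2$, where $w\le2\nu+o(1)\le3\nu$. The set $R$ can be coupled so as to contain $\lfloor\ell/\log2\rfloor\ge\ell/(4p)$ independent $\frac12$-random subsets of $\Pi$. Hence $q(U)\le\exp(-c_3\ell|U|/(12\nu p))$, which suffices.
\end{proof}

\subsection{Summing over the defects}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Choose $a\ge1$ with $2^{k+1}Me^{-a}\le\beta$, and apply Lemma~\ref{lem:greedy} with $A=(2C_k+a+1)/\beta$. To each $T\in\cT$ assign the set $U$ from that lemma and a maximal $M$-sparse subset $U_1$ of $U$. A single defect is $M$-sparse, so $U_1\ne\emptyset$. Since $q$ is decreasing,
\[
q(T)^{1-\beta}\le q(U_1)^{1-2\beta}q(U)^\beta.
\]

First fix $U_1$ and $U$, and sum over $T$. As $1+2\lambda\le e^{2\ell}$ and $\ell/p\ge\max\{1,\ell\}$,
\[
q(U)^\beta\sum_T(2\lambda)^{|T|}\le(2\lambda)^{|U|}e^{(2C_k-\beta A)\ell|U|/p}\le\big(2\lambda e^{-\ell-a}\big)^{|U|}=\big(2pe^{-a}\big)^{|U|}.
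\]
Next fix $U_1$, and sum over $U$. By the maximality of $U_1$ and~\eqref{eq:shadow}, the set $U\setminus U_1$ is contained in a family of at most $2^kM|U_1|(\log n)/p$ sets that depends only on $U_1$. Therefore
\[
\sum_U\big(2pe^{-a}\big)^{|U|}\le p^{|U_1|}\exp\big(2^{k+1}Me^{-a}|U_1|\log n\big)\le(pn^\beta)^{|U_1|}.
\]
Finally, there are at most $n^{ku}$ choices of $U_1$ with $u$ members. We have $(1+\zeta)(1-2\beta)\ge1+4\beta$ and $pn^k\ge n$. By~\eqref{eq:star}, the whole sum is at most
\[
\sum_{u\ge1}\Big(pn^{k+\beta}(pn^k)^{-1-4\beta}\Big)^u\le\sum_{u\ge1}n^{-3\beta u}\le n^{-\beta}.\qedhere
\]
\end{proof}

\section{The $1$-statement: high degrees}\label{sec:high}

Write $N_1=\binom n{k-1}$. For a $(k-1)$-graph $Q$ on $V$, let $W(Q)$ be the weight of the family of all $L\subseteq Q$ with $|L\setminus\Pi^i|\ge\eps_Hpn^{k-1}/2$ for every $i$.

\begin{lemma}\label{lem:link}
For every $\eps_H\in(0,1)$ there are $\eta\in(0,\pi/4]$ and $\xi,\gamma\in(0,1)$ such that the following holds for all $p$. If $\chi$ is $\gamma$-optimal and $\Pi+Q$ contains at most $\xi n^{v-1}$ copies of $F$, then $W(Q)\le(1+\lambda)^{(\pi-4\eta)N_1}$.
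\end{lemma}
\begin{proof}
An embedding of $F$ into $\Pi+Q$ sends some vertex $w$ to the new vertex. It amounts to a $P$-colouring of $F-w$ together with a colour-preserving embedding into $Q$ of the link of $w$, regarded as a $(k-1)$-graph on $V(F)\setminus\{w\}$. Apply Lemma~\ref{lem:removal} to each of these finitely many coloured links, and then apply~\ref{A2}. For suitable $\eta_1,\xi,\gamma>0$, we find that
\[
|Q|\le(\pi-\eta_1)N_1\qquad\text{or}\qquad|Q\setminus\Pi^i|\le\eps_Hn^{k-1}/100\text{ for some }i.
\]
In the first case $W(Q)\le(1+\lambda)^{(\pi-\eta_1)N_1}$. In the second case $W(Q)=0$ if $p>1/2$. If $p\le1/2$, then Lemma~\ref{lem:optimal} gives $|Q|\le\pi N_1+\eps_Hn^{k-1}/50$ for small $\gamma$, and~\eqref{eq:weight} and~\eqref{eq:chernoff} yield
\[
W(Q)\le(1+\lambda)^{|Q|}e^{-\eps_Hpn^{k-1}/2}\le(1+\lambda)^{|Q|-\eps_Hn^{k-1}/4}\le(1+\lambda)^{(\pi-\eps_H/5)N_1}.
\]
Take $\eta=\min\{\eta_1/4,\eps_H/20,\pi/4\}$.
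\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Take $\eta,\xi,\gamma$ from Lemma~\ref{lem:link}, and put $\sigma=\xi\eta/(2\,v!)$ and $B=\lfloor\sigma n\rfloor$. By Jensen's inequality, $\Ex[Z^t]\le\Ex[Z^B]^{t/B}$ for $0<t\le B$. It therefore suffices to prove the bound with $B$ in place of $t$.

Add new vertices $u_1,\dots,u_B$ to $V$. Expanding the power shows that $(1+\lambda)^{|\Pi|}\Ex[Z^B]$ is the weight of the family of all $k$-graphs $G$ of the following form: $G$ consists of a subset $R$ of $\Pi$ and, at each $u_j$, a link $L_j$ counted by $Z(R)$. No such $G$ contains a copy of $F$ with exactly one new vertex. Apply Corollary~\ref{cor:containers} to the family $\cH$ of all such copies, with a parameter $\xi'$ that is sufficiently small in terms of $\eps_H,\eta,\xi,\sigma$.

Fix $S\in\cS$. Let $\Gamma_0=\Gamma(S)\cap\Pi$, and let $Q_j$ and $S_j$ be the links of $u_j$ inside $V$ in $\Gamma(S)$ and in $S$, respectively. We claim that the sets $G\setminus S$, for $G$ as above with $S\subseteq G\subseteq\Gamma(S)$, have total weight at most
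\begin{equation}\label{eq:onecontainer}
(1+\lambda)^{|\Pi|+(\pi-2\eta)BN_1}.
\end{equation}
If $|\Pi\setminus\Gamma_0|\ge\sigma n^k$, this is clear, since only $|\Gamma_0|+BN_1\le|\Pi|$ edges are available.

Suppose that $|\Pi\setminus\Gamma_0|<\sigma n^k$. A copy of $F$ in $\Pi+Q_j$ either lies in $\Gamma(S)$ or uses an edge of $\Pi\setminus\Gamma_0$. The number of these copies, summed over $j$, is thus at most
\[
\xi'n^v+B\cdot\sigma n^k\cdot v!\,n^{v-k-1}\le\eta B\cdot\xi n^{v-1}.
\]
Hence Lemma~\ref{lem:link} applies to $Q_j$ for all but at most $\eta B$ indices $j$. As $|S|\le\xi'pn^k$, we also have $|S_j|\le\eps_Hpn^{k-1}/2$ for all but at most $\eta B$ indices. If $j$ has both properties, then $L_j\setminus S_j$ is counted by $W(Q_j)$. For each of the remaining indices, of which there are at most $2\eta B$, we use the trivial bound $(1+\lambda)^{N_1}$. Multiplying these bounds proves~\eqref{eq:onecontainer}.

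Finally, $\cS$ has weight at most $\exp(\xi'\ell n^k)\le(1+\lambda)^{\eta BN_1}$. It follows that $\Ex[Z^B]\le(1+\lambda)^{(\pi-\eta)BN_1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Verifying admissibility}\label{sec:examples}

\subsection{Degree-stable hypergraphs}

Let $P$ be minimal and suppose that $F$ is not $P$-colourable. Following~\cite{LMR}, we call $F$ \emph{degree-stable} with respect to $P$ if, for some $\eps_0>0$, every large $F$-free $k$-graph with minimum degree at least $(\pi-\eps_0)\binom n{k-1}$ is $P$-colourable.

\begin{lemma}\label{lem:degree}
If $F$ is degree-stable with respect to a minimal pattern $P$, then $(F,P)$ is admissible.
\end{lemma}
\begin{proof}
For~\ref{A1}, repeatedly delete a vertex that violates the degree condition in the current hypergraph. When $n'$ vertices remain, there are at least
\[
\pi\binom{n'}k+\eps_0\left(\binom nk-\binom{n'}k\right)-\eta\binom nk-O(n^{k-1})
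\]
edges. For small $\eta$, the process must therefore stop with $n'=\Omega(n)$. What remains is $P$-colourable, so it has at most $(\pi+o(1))\binom{n'}k$ edges. Hence at most $\binom nk-\binom{n'}k\le2\eta n^k/\eps_0$ edges were deleted.

For~\ref{A2}, if $\eta$ is small, then $\Pi_\chi+L$ satisfies the degree condition by Lemma~\ref{lem:optimal}, and so it has a $P$-colouring. By Lemma~\ref{lem:distance}, the restriction of this colouring to $[n]$ is equivalent to $\chi$. Hence $L\subseteq\Pi^i_\chi$ for some $i$.

For~\ref{A3}, take a colouring $\chi$ maximising $|\Pi_\chi|$, a defect $e$ of the given type, and $u,w\in e$ of the given colours. Delete from $\Pi_\chi$ all edges containing $\{u,w\}$, and add $e$. At most $n^{k-2}$ edges were deleted, so by Lemma~\ref{lem:distance} the result is not $P$-colourable. It satisfies the degree condition and therefore contains a copy of $F$. This copy uses $e$ and gives the required rooting.
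\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}

In each case there are two colours, with classes $V_1$ and $V_2$. The polynomial $\pi(y)$ equals $3y_1y_2$ in the bipartite case, $3y_1^2y_2$ in the semi-bipartite case, and $(1-(y_1-y_2)^k)/2$ in the odd case. Each has a unique maximiser, which is interior, and $\pi$ equals $3/4$, $4/9$, and $1/2$, respectively. It is straightforward to check that each $F$ is strictly balanced and not colourable. We verify admissibility and compute $\kappa$; the table then follows from~\eqref{eq:theta}. The same counts of copies arise in Mubayi's work on supersaturation~\cite{Mub}. When checking~\ref{A2}, we call the new vertex $u$, and $o(1)$ refers to $\eta\to0$ and $n\to\infty$.

\subsubsection*{The Fano plane}
Degree-stability was proved in~\cite{FS,KS1}, and $\alpha=2/3$. Consider a copy through a defect $e\subseteq V_1$. Any two of its other four points lie on a line with a point of $e$, so at most one of them is in $V_1$. Each such set of four points gives six copies. Hence $\kappa=6\cdot\frac5{16}\cdot\frac1{24}=\frac5{64}$.

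\subsubsection*{The hypergraph $F_{3,2}$}
Here $y^*=(2/3,1/3)$ and $\alpha=2/3$, and~\ref{A1} was proved in~\cite{FPS}. A defect inside $V_1$ or inside $V_2$ can only play the role of $345$. It does so in $(2/9+o(1))n^2$ copies, whose other edges meet it in one vertex each. A defect $abc$ with $a\in V_1$ and $b,c\in V_2$ lies in $(4/9+o(1))n^2$ copies. In these, either $ab$ or $ac$ plays the role of $12$, and it is the only pair of the defect that is covered again. This proves~\ref{A3} and gives $\kappa=2/9$.

For~\ref{A2}, recall that in $\Pi_\chi+L$ the neighbourhood of every pair is independent. An edge of $L$ inside $V_1$ has $V_2\cup\{u\}$ in its neighbourhood, so $L$ cannot have edges inside both classes. Since $|L|>\binom{|V_2|}2$, it follows that $L\subseteq\Pi^2_\chi$ unless $L$ has an edge $ab$ with $a\in V_1$ and $b\in V_2$. In that case the neighbourhood of $ab$ contains $(V_1\setminus\{a\})\cup\{u\}$, so all edges of $L$ inside $V_1$ contain $a$. Let $z$ be the number of vertices of $V_2$ with at most one $L$-neighbour in $V_1$. The other vertices of $V_2$ have no $L$-neighbour in $V_2$, because their $L$-neighbourhoods are independent. Thus
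\[
|L|\le|V_1|(|V_2|-z)+\binom z2+2n\le\big(2/9+o(1)\big)n^2-zn/3.
\]
Hence $z=o(n)$ and $|L\setminus\Pi^1_\chi|\le n+z^2=o(n^2)$.

\subsubsection*{The expanded triangle $C_3^{2t}$}
Here $\alpha=t/2$, and~\ref{A1} was proved in~\cite{KS2}. Call $|X\cap V_1|\bmod2$ the \emph{parity} of a set $X$. To form a copy through a defect, split it arbitrarily into two halves, which have equal parity, and add a $t$-set of the other parity. The split can separate any two given vertices. This proves~\ref{A3} and gives $\kappa=\binom{2t}t/(4\,t!)$.

For~\ref{A2}, let $X$ be a $(t-1)$-set. If $X\cup Y$ and $X\cup Y'$ belong to $L$, where $Y$ and $Y'$ are disjoint $t$-sets of different parities, then $X\cup\{u\}$, $Y$, and $Y'$ form a copy of $F$. So there is a parity $g(X)$ shared by all but $O(n^{t-1})$ of the edges of $L$ that contain $X$. Each parity occurs in a proportion $1/2+o(1)$ of the $(2t-1)$-sets containing $X$, and $L$ has density at least $1/2-\eta$. Consequently, for all but an $o(1)$-proportion of the pairs $X\subseteq E$ with $|E|=2t-1$,
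\begin{equation}\label{eq:parity}
E\in L\quad\text{if and only if}\quad E\text{ has parity }g(X).
\end{equation}
Applying~\eqref{eq:parity} to two random disjoint $(t-1)$-subsets $X,X'$ of a random $E$ shows that $g(X)=g(X')$ with probability $1-o(1)$. Hence $g$ is constant on almost all $(t-1)$-sets, and all but $o(n^{2t-1})$ edges of $L$ have the same parity. This is~\ref{A2}.

\subsubsection*{The hypergraph $F_{4,3}$}
Here $\alpha=3/4$, and~\ref{A1} was proved in~\cite{FMP}. Any defect can play the role of $1234$, with any of its vertices as $4$, if $5,6,7$ are placed in the class not containing that vertex. This proves~\ref{A3} and gives $(1/12+o(1))n^3$ copies. A defect with two vertices in each class lies in no other copies, so $\kappa=1/12$.

For~\ref{A2}, the $L$-neighbourhood of a pair $X$ is independent in $\Pi_\chi$, so it lies inside one class or has at most four elements. As before, we obtain parities $g(X)$ such that~\eqref{eq:parity} holds for almost all $X\subseteq E$ with $|X|=2$ and $|E|=3$. Thus $g(ab)=g(bc)=g(cd)$ for almost all vertices $a,b,c,d$. So $g$ is constant on almost all pairs, and~\ref{A2} follows. \qed

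\end{document}
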